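\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Groundstates of planar Choquard equations by direct minimization]
{Groundstates of nonlinear Choquard equations in the plane by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Battaglia and Van Schaftingen that the equation
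\[
-\Delta u+u=\bigl(I_\alpha*F(u)\bigr)F'(u)\qquad\text{in }\R^2
\]
has a groundstate whenever $F$ satisfies conditions of Berestycki--Lions type. The groundstate is found by minimizing a Hilbert norm among the nonzero functions whose Poho\v zaev functional is nonpositive. No critical point theory is used.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the nonlinear Choquard equation
\begin{equation}\label{choq}\tag{$\mathcal C$}
-\Delta u+u=\bigl(I_\alpha*F(u)\bigr)F'(u)\qquad\text{in }\R^2 .
\end{equation}
Here $F\in C^1(\R,\R)$, $\alpha\in(0,2)$, and $I_\alpha(x)=A_\alpha|x|^{\alpha-2}$ is the Riesz potential, with $A_\alpha=\Gamma(1-\frac\alpha2)/\bigl(2^\alpha\pi\,\Gamma(\frac\alpha2)\bigr)$. Solutions are understood as weak solutions in $H^1(\R^2)$, and their energy is
\[
\cI(u)=\frac12\int_{\R^2}\bigl(|\nabla u|^2+|u|^2\bigr)-\frac12\cD(u),
\qquad\text{where}\quad
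\cD(u)=\int_{\R^2}\bigl(I_\alpha*F(u)\bigr)F(u).
\]

For a homogeneous nonlinearity, solutions of least energy were obtained by minimization in \cite{lieb,mv13}; the survey \cite{mv17} describes the subject and its physical origins. For general nonlinearities the model is the theory of the local equation $-\Delta u=g(u)$ in $\R^N$, due to Berestycki and Lions \cite{bl} when $N\ge3$ and to Berestycki, Gallou\"et and Kavian \cite{bgk} when $N=2$. Moroz and Van Schaftingen \cite{mv15} developed its analogue for the Choquard equation when $N\ge3$. Battaglia and Van Schaftingen \cite{bvs} then treated the plane, assuming that
\begin{itemize}
\item[$(F_0)$] $F(s_0)\ne0$ for some $s_0\in\R$;
\item[$(F_1)$] for each $\theta>0$ there is $C_\theta>0$ with $|F'(s)|\le C_\theta\min\{1,|s|^{\alpha/2}\}e^{\theta s^2}$ for all $s\in\R$;
\item[$(F_2)$] $F(s)/|s|^{1+\alpha/2}\to0$ as $s\to0$.
\end{itemize}
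Our purpose is to give a simpler proof of their result.

\begin{theorem}[Battaglia and Van Schaftingen]\label{main}
Let $F\in C^1(\R,\R)$ satisfy $(F_0)$, $(F_1)$ and $(F_2)$. Then \eqref{choq} has a groundstate, that is, a solution $u\in H^1(\R^2)\setminus\{0\}$ such that
\[
\cI(u)=c:=\inf\bigl\{\cI(v)\;\big|\; v\in H^1(\R^2)\setminus\{0\}\text{ solves \eqref{choq}}\bigr\}.
\]
\end{theorem}

No sign, parity or monotonicity is required of $F$, so Schwarz symmetrization is not available. The bound in $(F_1)$ is printed in \cite{bvs} for $s>0$, but it is used there for all real $s$, already to show that $\cI$ is well defined. We have stated it accordingly.

The proof in \cite{bvs}, also presented in \cite{bat}, is a mountain-pass argument. It shows that $\cI$ is of class $C^1$, applies a minimax principle on $\R\times H^1(\R^2)$ as in \cite{jea}, and extracts a solution from the resulting Palais--Smale sequence. To identify the energy of this solution, it uses $W^{2,p}$ regularity, the Poho\v zaev identity, and an optimal path through every nontrivial solution.

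Of these steps we keep only the Poho\v zaev identity and a nonvanishing argument. Write
\begin{equation}\label{split}
\cI=\cE+\frac{\cP}{2+\alpha},
\end{equation}
where
\[
\cE(u)=\frac12\int_{\R^2}|\nabla u|^2+\frac{\alpha}{2(2+\alpha)}\int_{\R^2}|u|^2,
\qquad
\cP(u)=\int_{\R^2}|u|^2-\Bigl(1+\frac\alpha2\Bigr)\cD(u).
\]
The functional $\cE$ is the square of an equivalent Hilbert norm on $H^1(\R^2)$, and we study
\begin{equation}\label{min}
m:=\inf_{\cM}\cE,\qquad \cM:=\bigl\{u\in H^1(\R^2)\setminus\{0\}\;\big|\;\cP(u)\le0\bigr\}.
\end{equation}
We show that $m$ is attained, that minimizers solve \eqref{choq}, and that $\cP$ vanishes on all solutions.

Three observations keep the argument short. First, one lemma on the difference quotient of $F$ (Lemma~\ref{quot}) gives the bounds on $\cD$, its directional derivatives and its splitting along weakly convergent sequences. The $C^1$ regularity of $\cI$ is never needed. Second, in the plane the dilation that takes a function to the set $\{\cP=0\}$ is explicit. Hence \eqref{choq} follows by differentiating a function of one real variable, and the Lagrange multiplier, which is identified in \cite{bvs} as the obstacle to the method of \cite{bl,bgk}, does not appear. Third, the right-hand side of \eqref{choq} lies in $L^2(\R^2)$ by H\"older's inequality, and this is all the regularity that the Poho\v zaev identity requires.

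The general scheme is not new. For local equations, minimization under a Poho\v zaev inequality appears in the work of Shatah \cite{sha} and, in the plane and without symmetry, of Brezis and Lieb \cite{bl84}. The closest work on the Choquard equation is that of Tang and Chen \cite{tc}, who recover the theorem of \cite{mv15} for $N\ge3$ by minimizing the energy on the Poho\v zaev manifold; see also \cite{mz} for a Born--Infeld version with a power nonlinearity and $N\ge3$. Our compactness argument relies on the ideas of Lions \cite{lions} and of Brezis and Lieb \cite{bl83}, which were combined for power nonlinearities in \cite{mv13}. The computation behind the Poho\v zaev identity is that of \cite{mv13,mv15}. We prove all these steps in full. Beyond textbook facts on Lebesgue and Sobolev spaces, we quote only the Moser--Trudinger and Hardy--Littlewood--Sobolev inequalities.

Section~\ref{secPrelim} collects the properties of the nonlocal term. In Section~\ref{secMin} we solve the problem \eqref{min}, and in Section~\ref{secGround} we show that its minimizers are the groundstates.

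\section{Preliminaries}\label{secPrelim}

From now on $F$ satisfies $(F_0)$, $(F_1)$ and $(F_2)$; in particular $F(0)=0$. We write $\|\cdot\|_r$ for the norm of $L^r(\R^2)$ and fix the exponents
\begin{equation}\label{exp}
p=\frac4{2+\alpha},\quad p'=\frac4{2-\alpha},\quad q=\frac4\alpha,
\qquad\text{so that}\qquad
\frac1q+\frac12=\frac1p,\quad \frac1{p'}+\frac1q=\frac12 .
\end{equation}
The two inequalities that we quote are the following.

\begin{proposition}[Moser--Trudinger inequality {\cite[Theorem 0.1]{at}}]\label{mt}
There are $\beta,C>0$ such that every $u\in H^1(\R^2)$ with $\|\nabla u\|_2\le1$ satisfies
\[
\int_{\R^2}\bigl(e^{\beta u^2}-1\bigr)\le C\|u\|_2^2 .
\]
\end{proposition}

\begin{proposition}[Hardy--Littlewood--Sobolev inequality {\cite[Theorem 4.3]{ll}}]\label{hls}
There is $C>0$ such that $\|I_\alpha*f\|_{p'}\le C\|f\|_p$ for all $f\in L^p(\R^2)$. Thus $(f,g)\mapsto\int_{\R^2}(I_\alpha*f)g$ is a bounded symmetric bilinear form on $L^p(\R^2)$.
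\end{proposition}

We also recall that if $1<r<\infty$, a bounded sequence in $L^r(\R^2)$ that converges almost everywhere converges weakly to the same limit.

We handle the nonlinearity through the continuous function
\[
G(s,t):=\int_0^1F'\bigl((1-\sigma)s+\sigma t\bigr)\dif\sigma ,
\]
which satisfies $F(t)-F(s)=G(s,t)(t-s)$ and $G(s,s)=F'(s)$.

\begin{lemma}\label{quot}
Let $u,v\in H^1(\R^2)$.
\begin{itemize}
\item[(a)] If $\|\nabla u\|_2,\|\nabla v\|_2\le R$ with $R>0$, then $\|G(u,v)\|_q^q\le C_R\bigl(\|u\|_2^2+\|v\|_2^2\bigr)$.
\item[(b)] If $(u_n)$ and $(v_n)$ are bounded in $H^1(\R^2)$ and converge almost everywhere to $u$ and $v$, then $G(u_n,v_n)w\to G(u,v)w$ in $L^p(\R^2)$ for every $w\in L^2(\R^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
By $(F_1)$ with $\theta=\beta/(qR^2)$,
\[
|F'(s)|^q\le C\min\{1,s^2\}e^{\beta s^2/R^2}\le C'\bigl(e^{\beta s^2/R^2}-1\bigr).
\]
The last expression increases with $|s|$, so
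\[
|G(s,t)|^q\le C'\bigl(e^{\beta s^2/R^2}-1\bigr)+C'\bigl(e^{\beta t^2/R^2}-1\bigr).
\]
Proposition~\ref{mt}, applied to $u/R$ and $v/R$, now gives (a).

By (a), the functions $|G(u_n,v_n)-G(u,v)|^p$ are bounded in $L^{q/p}(\R^2)$. They tend to $0$ almost everywhere, hence weakly. By \eqref{exp}, the function $|w|^p$ belongs to the dual space $L^{2/p}(\R^2)$, and testing against it gives (b).
\end{proof}

Since $F(u)=G(0,u)u$, part (a), H\"older's inequality and Proposition~\ref{hls} yield
\begin{equation}\label{bound}
|\cD(u)|\le C\|F(u)\|_p^2\le C_R\|u\|_2^{2+\alpha}\qquad\text{if }\|\nabla u\|_2\le R .
\end{equation}
Since $F'(u)=G(u,u)\in L^q(\R^2)$ and $I_\alpha*F(u)\in L^{p'}(\R^2)$, we also have
\begin{equation}\label{ltwo}
\bigl(I_\alpha*F(u)\bigr)F'(u)\in L^2(\R^2)\qquad\text{for every }u\in H^1(\R^2).
\end{equation}
In particular, a weak solution of \eqref{choq} may be tested against any function in $H^1(\R^2)$.

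Part (b) gives the two remaining properties of $\cD$. The second is a nonlocal Brezis--Lieb lemma; for powers it is \cite[Lemma 2.4]{mv13}.

\begin{proposition}\label{nonlocal}
Let $u\in H^1(\R^2)$.
\begin{itemize}
\item[(a)] For every $w\in H^1(\R^2)$, the function $t\mapsto\cD(u+tw)$ is differentiable at $0$, with derivative $2\int_{\R^2}(I_\alpha*F(u))F'(u)w$.
\item[(b)] If $(u_n)$ is bounded in $H^1(\R^2)$ and $u_n\to u$ almost everywhere, then
\[
\cD(u_n)-\cD(u_n-u)\to\cD(u).
\]
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{quot}(b), as $t\to0$,
\[
\frac{F(u+tw)-F(u)}t=G(u,u+tw)w\to F'(u)w\qquad\text{in }L^p(\R^2),
\]
and (a) follows from Proposition~\ref{hls}. By the same lemma,
\[
g_n:=F(u_n)-F(u_n-u)=G(u_n-u,u_n)u\to G(0,u)u=F(u)\qquad\text{in }L^p(\R^2).
\]
The functions $F(u_n-u)$ are bounded in $L^p(\R^2)$ by \eqref{bound} and tend to $0$ almost everywhere, hence weakly. Since $I_\alpha*g_n\to I_\alpha*F(u)$ strongly in $L^{p'}(\R^2)$, we get
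\[
\cD(u_n)-\cD(u_n-u)=\int_{\R^2}(I_\alpha*g_n)\bigl(g_n+2F(u_n-u)\bigr)\to\cD(u).\qedhere
\]
\end{proof}

\section{Construction of a minimizer}\label{secMin}

This section is devoted to the problem \eqref{min}.

\begin{proposition}\label{exist}
The set $\cM$ is not empty. Every minimizing sequence for \eqref{min} has a subsequence which, after translations, converges in $H^1(\R^2)$ to some $u\in\cM$ with $\cE(u)=m$.
\end{proposition}

We first rule out vanishing, by the method of \cite[Lemma I.1]{lions}.

\begin{lemma}\label{nonvan}
Every sequence $(u_n)$ in $\cM$ that is bounded in $H^1(\R^2)$ has a subsequence which, after translations, converges weakly in $H^1(\R^2)$ and almost everywhere to some $u\ne0$.
\end{lemma}

\begin{proof}
From $u_n\in\cM$ and \eqref{bound} we obtain
\[
0<\|u_n\|_2^2\le C\|F(u_n)\|_p^2\le C'\|u_n\|_2^{2+\alpha}.
\]
Hence $\inf_n\|u_n\|_2>0$, and then $\inf_n\|F(u_n)\|_p>0$.

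Given $\varepsilon>0$, condition $(F_2)$ provides $\delta>0$ such that $|F(s)|\le\varepsilon|s|^{2/p}$ for $|s|\le\delta$. For $|s|>\delta$ we have $|F(s)|\le\delta^{-1}|G(0,s)|s^2$. By H\"older's inequality and Lemma~\ref{quot}(a),
\[
\|F(u_n)\|_p\le\varepsilon\|u_n\|_2^{2/p}+\delta^{-1}\|G(0,u_n)\|_q\|u_n\|_4^2
\le C\bigl(\varepsilon+\delta^{-1}\|u_n\|_4^2\bigr),
\]
with $C$ independent of $n$ and $\varepsilon$. Taking $\varepsilon$ small, we find that $\inf_n\|u_n\|_4>0$.

Now tile the plane by unit squares $Q$. The Sobolev inequality on each square gives
\[
\|u_n\|_4^4=\sum_Q\|u_n\|_{L^4(Q)}^4\le C\|u_n\|_{H^1(\R^2)}^2\,\sup_Q\|u_n\|_{L^4(Q)}^2 .
\]
After translations we therefore have $\inf_n\|u_n\|_{L^4(Q_0)}>0$ for a fixed square $Q_0$. By Rellich's theorem, a subsequence converges weakly in $H^1(\R^2)$, strongly in $L^4_{\mathrm{loc}}(\R^2)$ and almost everywhere. Its limit is not zero on $Q_0$.
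\end{proof}

We shall also use dilations. Replacing $v$ by $v(\cdot/\tau)$ leaves $\|\nabla v\|_2$ unchanged, and multiplies $\|v\|_2^2$ by $\tau^2$ and $\cD(v)$ by $\tau^{2+\alpha}$. Consequently, if $v\in H^1(\R^2)$ and $\cD(v)>0$, then
\begin{equation}\label{dil}
v\bigl(\cdot/\tau(v)\bigr)\in\cM,\qquad\text{where}\quad
\tau(v):=\biggl(\frac{\|v\|_2^2}{(1+\frac\alpha2)\cD(v)}\biggr)^{1/\alpha},
\end{equation}
because this function is not zero and $\cP$ vanishes on it.

\begin{proof}[Proof of Proposition~\ref{exist}]
Let $s_0$ be as in $(F_0)$ and let $B$ be the unit disk. As in \cite{mv15,bvs}, we approximate $s_0\mathbf 1_B$. For $w_k(x)=s_0\min\{1,k(1-|x|)_+\}$, dominated convergence gives $F(w_k)\to F(s_0)\mathbf 1_B$ in $L^p(\R^2)$, and so
\[
\cD(w_k)\to F(s_0)^2\int_B\int_BI_\alpha(x-y)\dif x\dif y>0 .
\]
By \eqref{dil}, the set $\cM$ is not empty.

Let $u_n\in\cM$ satisfy $\cE(u_n)\to m$. This sequence is bounded in $H^1(\R^2)$, and $\cE$ and $\cP$ are invariant under translations. By Lemma~\ref{nonvan} we may assume that $u_n\to u\ne0$ weakly and almost everywhere. Since $\cE$ is the square of a Hilbert norm,
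\begin{equation}\label{rest}
\cE(u_n-u)\to m-\cE(u)<m .
\end{equation}
Thus $u_n-u\notin\cM$ for large $n$. This means that $u_n-u=0$ or $\cP(u_n-u)>0$, and in both cases $\cP(u_n-u)\ge0$. Weak convergence in $L^2(\R^2)$ and Proposition~\ref{nonlocal}(b) then give
\[
\cP(u)=\lim_{n\to\infty}\bigl(\cP(u_n)-\cP(u_n-u)\bigr)\le0 .
\]
Hence $u\in\cM$ and $\cE(u)\ge m$. By \eqref{rest}, it follows that $\cE(u)=m$ and $\cE(u_n-u)\to0$.
\end{proof}

\section{From minimizers to groundstates}\label{secGround}

It remains to relate the problem \eqref{min} to the equation. We begin by using \eqref{dil} to remove the constraint.

\begin{proposition}\label{euler}
If $u\in\cM$ and $\cE(u)=m$, then $\cP(u)=0$ and $u$ solves \eqref{choq}.
\end{proposition}

\begin{proof}
By \eqref{dil}, every $v\in H^1(\R^2)$ with $\cD(v)>0$ satisfies
\[
m\le\cJ(v):=\cE\bigl(v(\cdot/\tau(v))\bigr)=\frac12\|\nabla v\|_2^2+\frac{\alpha}{2(2+\alpha)}\,\tau(v)^2\|v\|_2^2 .
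\]
Since $u\in\cM$, we have $\cD(u)>0$ and $\tau(u)\le1$, so $m\le\cJ(u)\le\cE(u)=m$. Therefore $\cJ(u)=m$ and $\tau(u)=1$, that is, $\cP(u)=0$.

Fix $w\in H^1(\R^2)$ and set $a(t)=\|u+tw\|_2^2$ and $b(t)=(1+\frac\alpha2)\cD(u+tw)$. Then $a(0)=b(0)>0$, and $b$ is differentiable at $0$ by Proposition~\ref{nonlocal}(a). Hence
\[
\cJ(u+tw)=\frac12\|\nabla u+t\nabla w\|_2^2+\frac{\alpha}{2(2+\alpha)}\,a(t)^{1+\frac2\alpha}\,b(t)^{-\frac2\alpha}
\]
is defined for small $|t|$ and is minimal at $t=0$. Differentiating at this point, we obtain
\[
0=\int_{\R^2}\nabla u\cdot\nabla w+\frac{a'(0)}2-\frac{b'(0)}{2+\alpha}
=\int_{\R^2}(\nabla u\cdot\nabla w+uw)-\int_{\R^2}\bigl(I_\alpha*F(u)\bigr)F'(u)w .\qedhere
\]
\end{proof}

Next we show that every nontrivial solution is a competitor in \eqref{min}. We use the classical test function, following \cite[Proposition 3.1]{mv13} and \cite[Theorem 3]{mv15}.

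\begin{proposition}[Poho\v zaev identity]\label{poho}
Every solution $u\in H^1(\R^2)$ of \eqref{choq} satisfies $\cP(u)=0$.
\end{proposition}

\begin{proof}
By \eqref{ltwo} we have $-\Delta u+u\in L^2(\R^2)$, so the Fourier transform shows that $u\in H^2(\R^2)\subset L^\infty(\R^2)$. The chain rule thus applies to $f:=F(u)$, and both $f$ and $\nabla f=F'(u)\nabla u$ are in $L^p(\R^2)$.

Fix $\eta\in C_c^\infty(\R^2)$ equal to $1$ near $0$, and for $R>0$ let $X(x)=\eta(x/R)\,x$. The derivative $DX$ is bounded uniformly in $R$, and $X(x)=x$ on any given bounded set once $R$ is large. We test \eqref{choq} against $X\cdot\nabla u\in H^1(\R^2)$. Since
\[
\nabla u\cdot\nabla(X\cdot\nabla u)+u\,X\cdot\nabla u
=\nabla u\cdot DX\,\nabla u+\tfrac12X\cdot\nabla\bigl(|\nabla u|^2+|u|^2\bigr),
\]
an integration by parts gives
\begin{equation}\label{tested}
\int_{\R^2}\Bigl(\nabla u\cdot DX\,\nabla u-\frac{\dive X}2\bigl(|\nabla u|^2+|u|^2\bigr)\Bigr)
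=\int_{\R^2}(I_\alpha*f)\,X\cdot\nabla f .
\end{equation}

To integrate by parts on the right, we use the smooth kernels $K_\varepsilon(z)=A_\alpha(|z|^2+\varepsilon)^{(\alpha-2)/2}$, which increase to $I_\alpha$ as $\varepsilon\downarrow0$. For each $y\in\R^2$,
\begin{multline*}
\int_{\R^2}K_\varepsilon(x-y)\,X(x)\cdot\nabla f(x)\dif x\\
=-\int_{\R^2}K_\varepsilon(x-y)\Bigl(\dive X(x)-(2-\alpha)\frac{(x-y)\cdot X(x)}{|x-y|^2+\varepsilon}\Bigr)f(x)\dif x .
\end{multline*}
Multiply by $f(y)$ and integrate in $y$; the double integrals converge absolutely by Proposition~\ref{hls}. Symmetrizing the last term in $x$ and $y$, we get
\[
\int_{\R^2}(K_\varepsilon*f)\,X\cdot\nabla f
=-\int_{\R^2}\int_{\R^2}K_\varepsilon(x-y)\,h(x,y)f(x)f(y)\dif x\dif y,
\]
where
\[
h(x,y)=\dive X(x)-\frac{2-\alpha}2\,\frac{(x-y)\cdot(X(x)-X(y))}{|x-y|^2+\varepsilon}.
\]
The function $h$ is bounded uniformly in $\varepsilon$ and $R$. For $x\ne y$ it tends to $2-\frac{2-\alpha}2=1+\frac\alpha2$ when first $\varepsilon\to0$ and then $R\to\infty$. By dominated convergence in these two limits, the right-hand side of \eqref{tested} tends to $-(1+\frac\alpha2)\cD(u)$ as $R\to\infty$. Again by dominated convergence, the left-hand side tends to $-\|u\|_2^2$. Hence $\cP(u)=0$.
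\end{proof}

The theorem now follows.

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{exist} provides $u\in\cM$ with $\cE(u)=m$. By Proposition~\ref{euler} and \eqref{split}, $u$ is a nontrivial solution of \eqref{choq} and $\cI(u)=m$. If $v$ is any nontrivial solution, then $\cP(v)=0$ by Proposition~\ref{poho}, so $v\in\cM$ and $\cI(v)=\cE(v)\ge m$. Therefore $\cI(u)=m=c$.
\end{proof}

The compactness of the set of groundstates, also proved in \cite{bvs}, needs no further work.

\begin{corollary}
The groundstates of \eqref{choq} are exactly the minimizers of \eqref{min}. They form a compact subset of $H^1(\R^2)$ up to translations.
\end{corollary}

\begin{proof}
We have just seen that minimizers are groundstates. Conversely, a groundstate $v$ lies in $\cM$ and satisfies $\cE(v)=\cI(v)=c=m$. A sequence of groundstates is thus a minimizing sequence, and Proposition~\ref{exist} applies to it.
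\end{proof}

\end{document}
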